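# Universality of the 4/3 law for capacity-achieving priors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abbott and Machta conjectured that, for nonsingular one-parameter models, the number of atoms of the information-maximizing prior grows like the 4/3 power of the Fisher length. This was recently proved for the Gaussian channel. We prove it for every one-parameter exponential family on a compact regular parameter interval, with a universal constant and a universal limiting density of atoms. We also raise the best lower bound for the full binomial channel from order $\sqrt{n\log\log n}$ to $0.73\,n^{2/3}$.

## 1. Introduction

Let $\rho$ be a σ-finite measure on $\mathbb R$, not concentrated at a point. Suppose $\psi(t)=\log\int e^{ty}\rho(dy)$ is finite on a neighbourhood of $[a,b]$, where $a<b$. The channel sends an input $T=t\in[a,b]$ to $n$ independent samples from $e^{ty-\psi(t)}\rho(dy)$, or equivalently to their mean $Y$. Put
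$$J=\psi'',\qquad s(t)=\int_a^t\sqrt J,\qquad L=s(b).$$
The Fisher length of the channel is $\sqrt n\,L$.

The prior maximizing $I(T;Y)$ has a finite number $K_n$ of atoms. Following numerical work in [2], Abbott and Machta [3] argued heuristically that $K_n$ is of order $(\sqrt nL)^{4/3}$. They proposed that this exponent is "universal, for nonsingular one-dimensional models".

### Previous results

* **Gaussian channel, amplitude $A$.** Smith [4] proved that the support is finite. Bounds of orders $A$ and $A^2$ are in [5]. The lower bound was raised to $A\sqrt{\log A}$ in [6] and to $A^{4/3}$ in [7]. The preprint [8] obtains the exact counting law and the limiting density of atoms, and [9] obtains support asymptotics by heat flow.
* **Binomial channel.** The best bounds are of orders $\sqrt{n\log\log n}$ and $n$; see [10].
* **Poisson channel, peak $A$.** The bounds in [11] are of orders $\sqrt A$ and $A$. Optimal inputs and support transitions are studied in [12].

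The full texts of the December 2026 preprints [7–9, 12] were not available to me. I claim no novelty for the peak-constrained Gaussian case, and no priority over [12] for the Poisson case.

### New results

Define
$$\kappa(s)=\Big(\tfrac{3\pi}{2}\min(s,L-s)\Big)^{1/3},\qquad c_*=\frac{3}{8\pi}\Big(\frac{3\pi}{4}\Big)^{1/3}=0.1588\ldots$$

**Theorem A.** *Let $\gamma$ be real analytic near $[a,b]$ and let $(\lambda_n)$ be bounded. Let $\pi_n$ maximize $I(T;Y)-\lambda_n\mathbb E\gamma(T)$ among priors on $[a,b]$. Then, weakly on $[0,L]$,*
$$n^{-2/3}\sum_{t\in\operatorname{supp}\pi_n}\delta_{s(t)}\ \longrightarrow\ \frac{\kappa(s)}{2\pi}\,ds .$$
*In particular, $K_n=|\operatorname{supp}\pi_n|\sim c_*(\sqrt n\,L)^{4/3}$.*

The case $\gamma=0$ is the conjecture for exponential families. No smoothness of $\rho$ is assumed. For the Gaussian and Poisson families, $n$ may be real.

The theorem also covers an average constraint $\mathbb E\gamma(T)\le\gamma_0$ with $\gamma_0>\min_{[a,b]}\gamma$. Its Lagrange multiplier is bounded, because every prior has $I\le\frac12\log n+O(1)$ and a fixed smooth strictly feasible prior has $I\ge\frac12\log n-O(1)$ [13]. So an average-power constraint does not change the leading number of atoms.

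**Theorem B.** *For the binomial channel with $n$ trials and success probability ranging over all of $[0,1]$,*
$$\liminf K_n/n^{2/3}\ge c_*\pi^{4/3}=0.730\ldots$$
*For the Poisson channel with peak $A$ and any fixed dark current, $\liminf K(A)/A^{2/3}\ge c_*2^{4/3}=0.400\ldots$*

The channels in Theorem B have singular endpoints. I do not prove matching upper bounds for them.

### Method

Huang and Zhang [1] keep the prior's own contribution in the Laplace approximation of the posterior. This corrects the Fisher approximation to mutual information and leads to a self-consistent correction of Jeffreys' prior. We push that idea in two directions: to exponential accuracy, and to rapidly oscillating priors (§3).

The first gives a smooth prior that almost exactly equalizes the information density. The optimal output approaches the output of this prior at a definite rate, which forces many atoms (§§4–5). The second gives explicit discrete priors, and comparison with them limits the number of atoms (§§6–7).

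Sign-change counting was applied to such problems in [5], and approximation by finite mixtures in [6]. A localized Fourier use of the contact conditions is announced for the Gaussian channel in [8]. Our weights in §5 follow Agmon's method for decay estimates.

## 2. Notation

The law of $Y$ is $P_t=p_t\rho_n$, with $p_t(y)=e^{n(ty-\psi(t))}$. Let $\psi^*$ be the Legendre transform of $\psi$. For a finite positive measure $\pi$, put
$$m_\pi(y)=\int p_t(y)\,\pi(dt),\qquad V_\pi(t)=\mathbb E_t\log m_\pi(Y)-H(t),\qquad H=n\,\psi^*\!\circ\psi'-\lambda_n\gamma .$$
Let $C_n$ be the optimal value, $\mu=e^{C_n}\pi_n$ and $V=V_\mu$. The standard Kuhn–Tucker conditions read
$$V\ge0\ \text{ on }[a,b],\qquad V=0\ \text{ on }\operatorname{supp}\mu. \tag{K}$$

Write $\ell=n^{1/6}$ and $\epsilon=n^{-1/30}$. Constants $c,C>0$ do not depend on $n$. *Negligible* means $O(e^{-c\sqrt n})$.

We identify outputs with parameters through $y=\psi'(t)$. Unless a domain is specified, *holomorphic* means holomorphic on a complex neighbourhood of $[a,b]$ independent of $n$, and bounds for such functions hold on that neighbourhood. Its real part is the *real domain*. We shrink the neighbourhood finitely many times without comment.

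Outside the real domain, locally defined functions are set to zero. Every $\log m_\pi$ that we use is $O(n(1+|y|))$. By Chernoff's bound, values outside the real domain therefore affect expectations negligibly on a smaller domain.

Lengths are measured in the coordinate $x=\sqrt n\,s(t)$, called $z$ for outputs. A *gap* is the open interval between consecutive atoms of $\mu$.

Besides textbook results, we use the following two facts.

**(VD)** [14] If a signed measure $\varsigma$ has at most $j$ sign changes, then so does $t\mapsto\int e^{ty}\varsigma(dy)$ on its interval of convergence.

**(SH)** [15, Theorem 4.1.9] Let $U_n$ be subharmonic and locally uniformly bounded above. Either $U_n\to-\infty$ locally uniformly, or a subsequence converges in $L^1_{\rm loc}$ to a subharmonic $U$. Along that subsequence, $\limsup\max_E(U_n-h)\le\max_E(U-h)$ for compact $E$ and continuous $h$.

## 3. Laplace calculus

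Call a positive measure $w(t)\,dt$ *regular* if it lives on a fixed compact interval with $[a,b]$ in its interior, and $w/\sqrt n$ and its reciprocal are holomorphic and uniformly bounded near that interval. The saddle-point method gives
$$m_w(y)=e^{n\psi^*(y)}\,w(t)\sqrt{2\pi/(nJ(t))}\,\big(1+O(1/n)\big),\qquad y=\psi'(t), \tag{1}$$
on a fixed complex neighbourhood.

A *Laplace family* is a family of probability measures
$$\Lambda_\zeta(d\xi)=e^{n(\zeta\xi-\phi_n(\zeta))}\Lambda^{(n)}(d\xi),$$
where $\phi_n=\phi+O(1/n)$ is holomorphic and $\phi''>0$ on the real domain. Write $\mathcal Tf(\zeta)=\int f\,d\Lambda_\zeta$. There are two examples:

* the laws $P_t$, with $(\zeta,\xi,\phi)=(t,y,\psi)$;
* the posteriors of a regular prior, with $(\zeta,\xi,\phi)=(y,t,\psi^*)$, by (1).

The moments $a_j(\zeta)$ of $\xi-\phi'(\zeta)$ have generating function
$$\exp\big(n[\phi_n(\zeta+p/n)-\phi_n(\zeta)]-p\phi'(\zeta)\big).$$
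This is $O(e^{C|p|^2/n})$ for $|p|\le cn$, also for complex $\zeta$. So the $a_j$ are holomorphic, and Cauchy's estimate gives
$$a_0=1,\qquad a_1=O(1/n),\qquad |a_j|\le(Cj/n)^{j/2}\quad(j\le cn). \tag{2}$$

**Lemma 1 (inversion).** *Let $f$ be holomorphic, bounded, and real on the real axis. There is a real polynomial $g$ such that $g\circ\phi'=f+O(1/n)$ on a complex neighbourhood and $\mathcal Tg-f$ is negligible on the real domain.*

*Proof.* Use $\phi'(\zeta)$ as the coordinate. Take closed ellipses $E'\subset\operatorname{int}E$ inside the neighbourhood, with foci at the ends of the interval. Let $N=\lfloor c_0\sqrt n\rfloor$.

For polynomials of degree at most $2N$ we have $\mathcal Tg=g+Rg$, where $Rg=\sum_{j\ge1}a_jg^{(j)}/j!$. Bernstein's inequality $\|g'\|_E\le CN\|g\|_E$ and (2) give $\|Rg\|_E\le\frac16\|g\|_E$ when $c_0$ is small.

Let $\Pi$ be the de la Vallée Poussin mean of degree $2N$ of the Chebyshev expansion. It satisfies $\|\Pi h\|_E\le3\|h\|_E$ and $\|h-\Pi h\|_{E'}\le Ce^{-cN}\|h\|_E$. A Neumann series solves $g+\Pi Rg=\Pi f$ with $\|g\|_E\le C$. Then
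$$g+Rg-f=(1-\Pi)(Rg-f)$$
is negligible on $E'$.

Cauchy's estimates and (2) give $Rg=O(1/n)$ on $E'$. They also give $\|g\|_{L^2(\Lambda_\zeta)}\le C$, so cutting $g$ off outside the real domain has a negligible effect. ∎

**Proposition 2 (corrected Jeffreys prior).** *There is a regular $w$ such that $V_w$ is negligible on the real domain.*

*Proof.* Apply Lemma 1 to the family $P_t$ and $f=H/n$. This gives $g_1$ such that $\mathbb E_t[ng_1]-H$ is negligible and $ng_1-n\psi^*$ is holomorphic and bounded.

Let $w_0=\sqrt{nJ}$. By (1), $e^{ng_1}/m_{w_0}$ and its reciprocal are holomorphic and bounded. Apply Lemma 1 to this function and the posteriors of $w_0$, obtaining $g_2$. Then $w=g_2w_0$, restricted to a smaller interval, is regular, and $\log m_w-ng_1$ is negligible. ∎

Fix this $w$, and write $\mathcal Af=m_{fw}/m_w$ and $\mathcal Bf(t)=\mathbb E_tf(Y)$.

**Lemma 3 (oscillating functions).** *Let $1\le k_0\le n^{7/30}$ and $F=iF_1+F_2$, where $F_1=O(k_0\sqrt n)$ and $F_2=O(k_0^2)$ are holomorphic and real on the real axis. Let $g$ be holomorphic with $|g|\le1$. On the real domain, up to a negligible error,*
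$$\mathcal T(e^Fg)=e^{F^\sharp}(g+g_1),\qquad F^\sharp=F+\frac{\phi''F'^2}{2n}+\frac{\phi'''F'^3}{6n^2}+\frac{\phi''^2F'^2F''}{2n^2}.$$
*Here $F$, its derivatives and $g$ are evaluated at $\phi'(\zeta)$, and $g_1=O(\epsilon)$ is holomorphic. Moreover, with $g_2=O(\epsilon)$ holomorphic and a negligible error,*
$$\mathcal{BA}(e^Fg)=\exp\big(F+F_x^2+2F_x^2F_{xx}\big)(g+g_2). \tag{3}$$

*Proof.* Put $\xi_0=\phi'(\zeta)$, $p=F'(\xi_0)$, $\zeta_1=\zeta+p/n$ and $\xi_1=\phi'(\zeta_1)$. Let $S(\xi)=F(\xi)-F(\xi_0)-p(\xi-\xi_0)$.

Replace $ge^S$ by its Taylor polynomial $\sum_{j\le N}b_j(\xi-\xi_1)^j$, where $N=\lfloor\sqrt n\rfloor$. Then $\mathcal T(e^Fg)$ becomes
$$\exp\big(F(\xi_0)+n[\phi_n(\zeta_1)-\phi_n(\zeta)]-p\xi_0\big)\sum_{j\le N}b_ja_j(\zeta_1),$$
which is holomorphic in $\zeta$. By Taylor's formula, the exponent plus $S(\xi_1)$ equals $F^\sharp+O(k_0^4/n+k_0/\sqrt n)$. Also $g(\xi_1)=g(\xi_0)+O(\epsilon)$.

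On the circle $|\xi-\xi_1|=r_j:=\epsilon^{-1}\sqrt{j/n}$ we have
$$|S-S(\xi_1)|\le C(k_0^2r_j+k_0\sqrt n\,r_j^2)\le Cj .$$
Hence $|b_j|\le|e^{S(\xi_1)}|(C/r_j)^j$, and by (2), $|b_ja_j|\le|e^{S(\xi_1)}|(C\epsilon)^j$ for $j\ge1$. This gives the stated form.

It remains to bound the replacement error for real $\zeta$. On the real domain all exponential factors are $e^{O(k_0^2)}$, and $k_0^2=o(\sqrt n)$. For $|\xi-\xi_0|\le n^{-1/4}$, the Taylor remainder is at most $|e^{S(\xi_1)}|(C\epsilon)^N$. The complementary set has negligible mass. In $L^4(\Lambda_\zeta)$, the function $e^{p(\xi-\xi_0)}$ is bounded, and the polynomial has norm at most
$$|e^{S(\xi_1)}|\Big(1+\sum_{j\ge1}(C\epsilon)^j(1+k_0/\sqrt j)^j\Big)=e^{O(k_0^2)}.$$
By Hölder's inequality the error is negligible.

For (3), let primes denote $t$-derivatives, and put $\alpha_1=F'^2F''/(n^2J^2)$ and $\alpha_2=J'F'^3/(n^2J^3)$. For $\mathcal A$ we have $\phi''=1/J$ and $\phi'''=-J'/J^3$, so $\mathcal A$ adds
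$$\tfrac12F_x^2-\tfrac16\alpha_2+\tfrac12\alpha_1$$
to the exponent. Using $\partial_y=J^{-1}\partial_t$, the operator $\mathcal B$ then adds
$$\big(\tfrac12F_x^2+\alpha_1-\tfrac12\alpha_2\big)+\tfrac16\alpha_2+\tfrac12(\alpha_1-\alpha_2)+O(k_0^4/n).$$
The main terms sum to $F_x^2+2\alpha_1-\alpha_2=F_x^2+2F_x^2F_{xx}$. ∎

The skewness $J'$ enters each step at the critical order, but it disappears from (3). This cancellation explains why the constant is universal.

## 4. Local estimates

Put
$$\nu=\mu-w,\qquad v=\frac{m_\mu}{m_w}-1,\qquad u=\log(1+v),\qquad Q=m_w\rho_n,\qquad q_z(x)=\frac{p_t(y)}{m_w(y)}.$$
Then $v(z)=\int q_z\,d\nu$ and $V-V_w=\mathcal Bu$. The density of $w$ in $x$ is bounded above and below. By (1),
$$ce^{-C(x-z)^2}\le q_z(x)\le Ce^{-c(x-z)^2}. \tag{4}$$

**Lemma 4.**

(a) *$\mu$ gives mass at most $C$ to each unit interval.*

(b) *$1+v\ge c$ on $[0,L\sqrt n]$.*

(c) *Let $|\tau|\le c\sqrt n$ and $e_\tau=\exp(\tau^2/2+C|\tau|^3/\sqrt n)$. At $x+i\tau$ we have $|v|\le Ce_\tau$ and $|V|+|V_w|\le Cne_\tau$. Also $|\mathcal Bf(x+i\tau)|\le e_\tau\,\mathcal B|f|(x')$ for a real $x'=x+O(\tau^2/\sqrt n)$. In particular $v$ and $v'$ are bounded on the real domain.*

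(d) *$K_n\le Cn$.*

(e) *$Q(I)=(1+o(1))\,w(I)$, uniformly over intervals $I$ of length at least $\ell^{-2}$ in the real domain.*

*Proof.* (a) The function $\log m_\mu$ is convex. At a support point $t$, Jensen's inequality and $V(t)\le0$ give $m_\mu(\psi'(t))\le e^{H(t)}\le Cm_w(\psi'(t))$. Now use (4). It follows that $v\le C$ and $u\le C$ on the real domain.

(b) Since $\mathcal Bu(x)\ge-1$ and $u\le C$, we have $u\ge-C'$ at some point within bounded distance of $x$. By (a) and (4), $\mu$ has mass at least $c$ within bounded distance of $x$. Apply (4) again.

(c) For $v$, combine $|m_\mu(y)|\le m_\mu(\operatorname{Re}y)$ with (1). For the rest, use $|p_t|=p_{\operatorname{Re}t}\,e^{n(\psi(\operatorname{Re}t)-\operatorname{Re}\psi(t))}$.

(d) At a fixed $t$ slightly larger than $b$, (4) gives $V(t)\le-cn$. On a fixed complex neighbourhood, $|V|\le e^{Cn}$. By Jensen's formula, $V$ has $O(n)$ zeros in $[a,b]$.

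(e) It suffices to treat $\ell^{-2}\le|I|\le2\ell^{-2}$. Fix $t$ in $I$. The Berry–Esseen theorem gives $P_t(I)\sim|I|/\sqrt{2\pi}$, because $|I|\gg n^{-1/2}$. By (1), $dQ/dP_t\sim\sqrt{2\pi}\,w(I)/|I|$ on $I$. ∎

**Lemma 5 (two constants).** *Let $B\ge2$. Let $G$ be holomorphic, with values in a Hilbert space, on $|\operatorname{Re}p|\le Bk$, $|\operatorname{Im}p|\le k$. Suppose $\|G\|\le\alpha$ for real $p$ and $\|G\|\le\alpha e^{\Delta k^2}$ everywhere, with $\Delta\ge0$. Then for $|\operatorname{Re}p|\le k$,*
$$\|G(p)\|\le\alpha\exp\big((1+\delta_B)\Delta k|\operatorname{Im}p|\big),$$
*where $\delta_B$ depends only on $B$ and tends to $0$ as $B\to\infty$.*

*Proof.* The function $\log\|G\|$ is subharmonic. In either half of the rectangle, the three non-real sides have harmonic measure at most $(1+\delta_B)|\operatorname{Im}p|/k$ at $p$. ∎

Taking $k=n^{1/4}$ shows that $V_w(x+i\tau)$ is negligible for $\tau=O(n^{7/30})$.

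Let $t$ and $\hat t$ be the parameters corresponding to $x$ and $z$. Put $\eta=\sqrt{nJ(\hat t)}\,(t-\hat t)$, so that $\eta=x-z+O(|x-z|^2/\sqrt n)$. For complex $p=O(n^{1/4})$, (1) gives
$$G_p(z):=\int e^{p\eta}q_z\,d\nu=v(z_p)\exp\big(p^2/2+O((1+|p|)^3/\sqrt n)\big). \tag{5}$$
Here $z_p=z+p+O(|p|^2/\sqrt n)$ is the coordinate of $y+p\sqrt{J(\hat t)/n}$, and $\partial_zz_p=1+o(1)$.

In the rest of this section, $c\ell\le k\le Cn^{7/30}$ and $n$ is large.

**Lemma 6.**

(a) *For each $\delta>0$ there is $B$ with the following property. If the open interval of length $2\pi(1+\delta)/k$ centred at $z$ contains no atom, then $|v|>e^{-k^2/2}$ somewhere within $Bk$ of $z$.*

(b) *If $|v(z)|\ge e^{-k^2}$, then $|v|\ge|v(z)|/2$ on an interval of length $c/k$ within $2k$ of $z$.*

*Proof.* (a) Suppose not, and put $k_1=k/(1+\delta/3)$. For $|\tau|\le k_1$ and $B$ large, Lemmas 4(c) and 5 together with (5) give
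$$|G_{i\tau}(z)|\le\exp\big(-\tfrac12(k-|\tau|)^2+(\delta_B+o(1))k^2\big)\le e^{-ck^2}.$$
Fix $r$ with $\pi<r<\pi(1+\delta)/(1+\delta/3)$, and let
$$h(\theta)=(r^2-\theta^2)\frac{\cos^2(\theta/2)}{(\pi^2-\theta^2)^2}.$$
This function is integrable, and its Fourier transform is supported in $[-1,1]$. Hence $\int h(k_1\eta)q_z\,d\nu=O(e^{-ck^2})$.

On the other hand $\int h>0$, because $\int\cos^2(\theta/2)(\pi^2-\theta^2)^{-1}d\theta=0$. Rescaling and dominated convergence give $\int h(k_1\eta)q_z\,dw\ge c/k$. But $h(k_1\eta)\le0$ at every atom of $\mu$. This is a contradiction.

(b) Let $g(x)=v(x)e^{-(x-z)^2}$. The maximum of $|g|$ on the real domain is attained at some $z_0$ with $|z_0-z|\le k+1$. Lemma 5 gives $|g|\le C|g(z_0)|$ on the disc of radius $1/k$ about $z_0$. Cauchy's estimate then gives $|g|\ge|g(z_0)|/2$ within $c/k$ of $z_0$. ∎

**Lemma 7.** *Suppose $|v|\ge e^{-(1/2+o(1))k^2}$ on an interval of length $c/k$ containing $z$. For each fixed $D\ge1$ there is $B$ such that*
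$$\max_{|\xi|,|\tau|\le B}\Big\{k^{-2}\log|V(z+k(\xi+i\tau))|-\frac{\xi^2}{2(D+1)}-\frac{D\tau^2}{2}\Big\}\ge-1-o(1).$$

*Proof.* Let $t_0$ correspond to $z$. Use the linear coordinates
$$X=\sqrt{nJ(t_0)}\,(t-t_0),\qquad Z=\sqrt{n/J(t_0)}\,(y-\psi'(t_0)).$$
Then $p_t/p_{t_0}=e^{XZ-\Psi(X)}$ with $\Psi(X)=X^2/2+O(|X|^3/\sqrt n)$. Let $\Omega=e^{-Z^2/(2D)}$.

We have $uv\ge0$ everywhere, and $uv\ge cv^2$ on the real domain. By Lemma 4(e),
$$e^{-(1+o(1))k^2}\le\int\Omega uv\,dQ=\int\mathcal B(\Omega u)\,d\nu .$$
The total mass of $|\nu|$ is $O(\sqrt n)$. By Chernoff's bound, $|\mathcal B(\Omega u)|\le e^{-3k^2}$ for $|X|\ge B_0k$, if $B_0$ is large. So $|\mathcal B(\Omega u)(X)|\ge e^{-(1+o(1))k^2}$ for some $|X|\le B_0k$.

Put $d=-X/(D+1)$. The identity $\Omega=\sqrt{D/2\pi}\int e^{(d+i\tau)Z+D(d+i\tau)^2/2}\,d\tau$ gives
$$|\mathcal B(\Omega u)(X)|\le e^{-X^2/(2D+2)+o(k^2)}\int e^{-D\tau^2/2}\,\big|\mathbb E_{X+d}[e^{i\tau Z}u]\big|\,d\tau .$$
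The expectation is always $O(n)$, so the range $|\tau|>B_0k$ can be discarded. For the remaining $\tau$, it equals $(V-V_w)(X+d+i\tau)$ times a characteristic function, and $V_w$ is negligible. Finally $|X+d|\le|X|$, and the linear and Fisher coordinates differ by $o(k)$. ∎

**Corollary 8.** *If $z\in[0,L\sqrt n]$ is an endpoint of an atom-free open interval of length $1/k$, then at most $Cr^2$ atoms lie within $r$ of $z$, for $k\le r\le n^{1/3}$.*

*Proof.* Lemmas 6 and 7, applied with $4\pi k$ in place of $k$, give a complex point within $Ck$ of $z$ where $|V|\ge e^{-Ck^2}$. Apply Jensen's formula there, with Lemma 4(c). ∎

## 5. The lower bound

Let $W(x)=\int_x^{x+\ell}v(z)^2\,dz$. The next lemma says that $W$ cannot decay slowly.

**Lemma 9.** *Suppose that along a subsequence $x_n/\sqrt n\to s\in(0,L)$ and $R_n\to\infty$. Let $\kappa_0,P,\delta>0$ and $\sigma\in\mathbb R$ be fixed. Assume $W(x_n)\ge e^{-(\kappa_0^2+o(1))\ell^2}$ and*
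$$W(x_n+r\ell)\le CW(x_n)\,e^{-\sigma r+P(|r|-R_n)_+}\qquad(r\in\mathbb Z,\ |r|\le\delta\ell^2).$$
*Then $\kappa_0|\sigma|\ge\pi$.*

*Proof.* We may assume $R=R_n\le\log n$ and $\delta<\min(s,L-s)$. We pass to subsequences freely. With $r=(x-x_n)/\ell$ and a large constant $P_1$, put
$$\chi(x)=\exp\big(\sigma r-P_1(\sqrt{R^2+r^2}-R)\big),\qquad I=\{|r|\le\delta\ell^2/2\}.$$
Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(I,\chi w)$. A subscript $Q$ refers to $L^2(I,\chi Q)$. Put $N=\|v\|$, so that $N^2\ge cW(x_n)$. Call $\{|r|\le R^{2/3}\}$ the *core*. The weight has three properties.

1. We have $|\chi(x+p\ell)|\le e^{C|p|}\chi(x)$ for real $p$ and for complex $|p|\le R/2$. On the core, $\chi(x+p\ell)/\chi(x)\to e^{\sigma p}$ uniformly for bounded $p$.
2. We have $\int\chi=e^{o(\ell^2)}$, and $\chi\le e^{-(\kappa_0^2+1)\ell^2}$ for $|r|\ge\delta\ell^2/4$. So truncation at the ends of $I$ costs $o(N^2)$, even after multiplication by a power of $n$.
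3. The complement of the core contributes $o(N^2)$ to $\|v\|^2$. Indeed, the $r$-th interval of length $\ell$ contributes at most $CN^2e^{-(P_1-P)(\sqrt{R^2+r^2}-R)}$.

*Step 1: a band-limited correlation function.* For real $|p|\le B\kappa_0\ell$, properties 1 and 2 give $\|v(\cdot+p)\|\le C_BN$. For $|\operatorname{Im}p|\le\kappa_0\ell$, Lemma 4(c) bounds this norm by $Ne^{(\kappa_0^2+o(1))\ell^2}$. By Lemma 5,
$$\|v(\cdot+p)\|\le C_BN\exp\big((1+\delta_B+o(1))\kappa_0\ell|\operatorname{Im}p|\big)\qquad(|p|\le\kappa_0\ell).$$
In particular $\|v'\|\le C\ell N$. Also $N^{-2}\langle v(\cdot+p/\ell),v\rangle$ converges to an entire function $\Gamma(p)$ of exponential type at most $\kappa_0$, with $\Gamma(0)=1$.

Real shifts of size $O(1/\ell)$ change $\chi w$ by a factor $1+o(1)$. So $\Gamma$ is real and positive definite on $\mathbb R$. By the theorems of Bochner and Paley–Wiener, there is a probability measure $\varrho$ with
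$$\Gamma(p)=\int_{[0,\kappa_0]}\cos(p\xi)\,\varrho(d\xi). \tag{6}$$

*Step 2: posterior moments.* Lemma 4(e) gives
$$\Big|\int_I f\,dQ-\int_I f\,dw\Big|\le o(1)\int_I|f|\,dw+C\ell^{-2}\int_I|f'|\,dw ,$$
and the same holds on the complement of the core. Since $\|v'\|\le C\ell N$, inner products of real shifts of $v$ change by $o(N^2)$ when $w$ is replaced by $Q$, and property 3 persists.

Thus $\|v(z_p)\|_Q\le CN$ for real $|p|\le2\ell$. Lemma 5 and (5) yield $\|G_{p/\ell}\|_Q\le CNe^{C|p|}$ for complex $|p|\le\ell^2$. Define
$$M_j(z)=\int(\eta/\ell)^jq_z\,d\nu .$$
Cauchy's estimate on $|p|=j$ gives
$$\|M_j\|_Q\le C^{j+1}N\qquad(j\le\ell^2). \tag{7}$$

On $I$, Lemma 4 gives $|u-v|\le Cv^2$ and $uv\asymp v^2$. For fixed real $p$ it also gives $|v(z_{p/\ell})-v(z)|\le C/\ell$. Therefore
$$N^{-2}\langle G_{p/\ell},u\rangle_Q\to\widetilde\Gamma(p):=\Gamma(p)-1+\alpha,\qquad \alpha=\lim N^{-2}\langle v,u\rangle_Q>0 .$$
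By Vitali's theorem, $N^{-2}\langle M_j,u\rangle_Q\to\widetilde\Gamma^{(j)}(0)$ for each $j$.

*Step 3: optimality.* Fix $h\in\mathbb R$ and put $h_n=h/(\ell\sqrt{nJ(t_n)})$, where $t_n$ corresponds to $x_n$. In the coordinate $t$, define
$$\mathcal E(h)=\int\frac{(1_I\chi wV)(t+h_n)}{w(t)}\,\nu(dt).$$
By (K), the contribution of $\mu$ is nonnegative and vanishes at $h=0$. The contribution of $-w$ is nonpositive and independent of $h$. So
$$\mathcal E(0)\le\min(0,\mathcal E(h)). \tag{8}$$

Insert $V=\mathcal Bu+V_w$. By Fubini's theorem, property 2 and Chernoff's bound,
$$\mathcal E(h)=\int_I\chi(z)u(z)\Big[\int F_z(\eta/\ell)\,q_z\,d\nu\Big]Q(dz)+o(N^2),$$
where
$$F_z(\eta/\ell)=\frac{\chi(t+h_n)}{\chi(z)}\cdot\frac{w(t+h_n)}{w(t)}\cdot\frac{p_{t+h_n}(y)}{p_t(y)} .$$
The logarithm of the last factor is $-nh_n(\psi'(t)-y)+O(\ell^{-2})$. With property 1, this shows the following for each fixed $B$, uniformly for $z\in I$:

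* $F_z(\theta)$ is holomorphic and bounded by $C_B$ on $|\theta|\le B$;
* $F_z(\theta)\le Ce^{C|\theta|}$ for real $\theta$;
* $F_z(\theta)\to e^{(\sigma-h)\theta}$ on $|\theta|\le B$, for $z$ in the core.

Replace $F_z$ by its Taylor polynomial of degree $\lfloor\ell^2\rfloor$. By (4) and Lemma 4(a), $q_z|\nu|$ has Gaussian tails in $\eta$. So the bracket changes by at most $C_B\big((C/B)^{\ell^2}+e^{-cB^2\ell^2}\big)$. For large $B$, this changes $\mathcal E(h)$ by $o(N^2)$.

The $j$-th Taylor coefficient is at most $C_BB^{-j}$. By (7), property 3 and dominated convergence in $j$,
$$N^{-2}\mathcal E(h)\to\sum_j\frac{(\sigma-h)^j}{j!}\widetilde\Gamma^{(j)}(0)=\widetilde\Gamma(\sigma-h).$$
By (8), $\widetilde\Gamma(\sigma)\le0$, and $\sigma$ minimizes $\Gamma$ on $\mathbb R$.

Suppose $\kappa_0|\sigma|<\pi$. If $\sigma\ne0$, then $\Gamma'(\sigma)=0$ and (6) force $\varrho=\delta_0$. If $\sigma=0$, then $\Gamma(0)$ is both the maximum and the minimum of $\Gamma$. In either case $\Gamma\equiv1$, so $\widetilde\Gamma(\sigma)=\alpha>0$. This is a contradiction. ∎

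**Proposition 10.** *Uniformly for $s=x/\sqrt n\in[0,L]$,*
$$W(x)+v(x)^2\le\exp\big(-(\kappa(s)^2-o(1))\ell^2\big).$$
*Locally uniformly in $s\in(0,L)$, every atom-free interval containing $\sqrt n\,s$ has length at most $(2\pi+o(1))/(\kappa(s)\ell)$.*

*Proof.* The function $\kappa^2$ is a uniform limit of functions $g\in C^2[0,L]$ that are negative at both endpoints and satisfy $\sqrt{g_+}\,|g'|<\pi$. To see this, take $g=(3\pi d/2)^{2/3}-\theta$ with small $\theta>0$, where $d>0$ is smooth, $|d'|\le1$, and $d$ is close to $\min(s,L-s)$.

Fix such a $g$. Suppose that $\max_x\{\ell^{-2}\log W(x)+g(x/\sqrt n)\}$ stays above a positive constant along a subsequence. Take maximizers $x_n$ with $x_n/\sqrt n\to s$. Since $W\le C\ell$, we have $g(s)>0$, so $s$ is interior.

Maximality gives the hypotheses of Lemma 9 with $\kappa_0^2=g(s)$, $\sigma=g'(s)$, and $R_n\to\infty$ slowly enough. This contradicts $\sqrt{g}\,|g'|<\pi$, and proves the bound on $W$. The bound on $v$ follows from Lemma 6(b), and the last assertion from Lemma 6(a). ∎

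Consequently, for every interval $(s_1,s_2)\subset[0,L]$,
$$\liminf n^{-2/3}\,\#\{\text{atoms with }s\in(s_1,s_2)\}\ge\int_{s_1}^{s_2}\frac{\kappa(s)}{2\pi}\,ds . \tag{9}$$

## 6. Comparison with modulated lattices

**Proposition 11.** *Let $f$ be positive, concave and real analytic near $[0,L]$, and let $1\le M\le n^{1/5}$. Put*
$$k(x)=\ell\big(\tfrac32Mf(s)\big)^{1/3}.$$
*Fix $\delta>0$, and let $S$ be the union of the gaps on which $\int k\,dx\le2\pi-\delta$. Then, uniformly in $M$,*
$$M\int_S|f''(s)|\,ds\le2\pi+o(1).$$

*Proof.* Let $\Theta=\int_0^xk$, so that $2\Theta_x^2\Theta_{xx}=Mf'$. We use Lemma 3 with $k_0=\ell M^{1/3}$. Negligible errors are smaller than $e^{-Ck_0^2}$ for every $C$, and we omit them.

*Step 1: the comparison prior.* Let $v_1=\mathcal Ae^{i\Theta}$. For $F=i\Theta$, the last two terms of $F^\sharp$ are purely imaginary on the real axis. Lemma 3 therefore shows that $|v_1|^2$ and $\mathcal B|v_1|^2$ are $e^{-k^2}$ times bounded holomorphic functions. It also gives $\mathcal B(v_1^2)=O(e^{-2k^2})$. By (3),
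$$\mathcal Bv_1=A_0e^{-k^2}e^{i\widetilde\Theta},\qquad A_0=1+O(\epsilon),\qquad \widetilde\Theta=\Theta-Mf'+O(\epsilon). \tag{10}$$
These errors are holomorphic and real on the real axis.

Taking $F=-k^2$ in Lemma 3 gives $\mathcal{BA}(e^{-k^2}g)=e^{-k^2}(g+O(\epsilon\|g\|))$, with a holomorphic error. Correcting the error a fixed number of times, we obtain a real $\beta$, equal to $e^{-k^2}$ times a bounded holomorphic function, with
$$\mathcal{BA}\beta=\mathcal B|v_1|^2+2A_0e^{-k^2}\big(1-n^{-8}+O(n^{-9})\big). \tag{11}$$

For $\omega\in[0,2\pi)$ put $\vartheta=\Theta+\omega$. Let $x_j$ be the points of the real domain where $\vartheta\in2\pi\mathbb Z$. With $w$ written as a density in $x$, define the positive measure
$$\mu_\omega=\sum_j\frac{2\pi(1+\beta(x_j))\,w(x_j)}{k(x_j)}\,\delta_{x_j}.$$

*Step 2: its potential.* Fix an output $z$ and put $G=(1+\beta)wq_z$. Restrict $x$ to an interval whose ends lie about $n^{1/4}$ from $z$ and satisfy $\vartheta\equiv\pi\pmod{2\pi}$. By (4), the cost is negligible. The residue theorem gives
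$$\sum_j\frac{2\pi G(x_j)}{k(x_j)}=\int G\,(1+2\cos\vartheta)\,dx+2\operatorname{Re}\int_{\mathcal C}\frac{Ge^{2i\vartheta}}{1-e^{i\vartheta}}\,dx ,$$
where $\mathcal C$ joins the two ends along the upper three sides of a rectangle of height $k(z)$.

On this rectangle,
$$|q_z(x+i\tau)|\le Ce^{-0.49(x-z)^2+0.51\tau^2},\qquad |e^{i\vartheta}|=e^{-(1+o(1))k(z)\tau},\qquad|\beta|\le e^{-(1-o(1))k(z)^2}.$$
On $\mathcal C$ we have $|1-e^{i\vartheta}|\ge c$. So the integral over $\mathcal C$ is $O(e^{-1.4k^2})$. Deforming to $\mathcal C$ gives the same bound for $\int\beta wq_ze^{i\vartheta}$. Hence
$$m_{\mu_\omega}/m_w=1+2\operatorname{Re}(e^{i\omega}v_1)+\mathcal A\beta+O(e^{-1.4k^2}).$$
The logarithm of this ratio is
$$2\operatorname{Re}(e^{i\omega}v_1)+\mathcal A\beta-|v_1|^2-\operatorname{Re}(e^{2i\omega}v_1^2)+O(e^{-1.4k^2}).$$
Apply $\mathcal B$, and use (10), (11) and Proposition 2. On $[a,b]$ this gives
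$$V_{\mu_\omega}=2A_0e^{-k^2}\big(1+\cos(\widetilde\Theta+\omega)-n^{-8}+O(n^{-9})\big). \tag{12}$$

*Step 3: sign changes.* Let $N(\omega)$ be the number of gaps of $\mu$ that contain some $x_j$. Let $\widetilde N(\omega)$ be the number that contain a point where $\widetilde\Theta+\omega\equiv\pi\pmod{2\pi}$.

Discard those $\omega$ for which an atom of $\mu$ equals some $x_j$, or has $\widetilde\Theta+\omega$ within $n^{-3}$ of $\pi+2\pi\mathbb Z$. By Lemma 4(d), the discarded set has measure $O(n^{-2})$.

For the other $\omega$, (K) and (12) show that $V-V_{\mu_\omega}$ is negative at every atom of $\mu$ and positive somewhere in each of $\widetilde N$ gaps. So it has at least $2\widetilde N$ sign changes.

The measure $\mu-\mu_\omega$ has at most $2N+2$ sign changes. By (VD), the same bound holds for $m_\mu-m_{\mu_\omega}$, and hence for $\log m_\mu-\log m_{\mu_\omega}$. By (VD) again, it holds for $V-V_{\mu_\omega}$. Therefore $\widetilde N\le N+1$.

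Average over $\omega$. Both phases are increasing. Writing $\Theta(g)$ for the increment of $\Theta$ over a gap $g$, we get
$$\sum_g\big[\min(2\pi,\widetilde\Theta(g))-\min(2\pi,\Theta(g))\big]\le2\pi+o(1).$$
By (10) and concavity, $\widetilde\Theta(g)-\Theta(g)=\int_g(M|f''|+O(\epsilon))\,ds$. So the negative terms total $O(\epsilon)$. For gaps in $S$, both increments are below $2\pi$ when $n$ is large. The proposition follows. ∎

## 7. The upper bound

A *window* is an interval $[j\ell,(j+1)\ell]$ with $j\in\mathbb Z$. Write $W_j=W(j\ell)$.

### Step 1. The bound on $W$ is attained near every point

Fix $s_0\in(0,L/2)$ and a small $\delta>0$. We claim that, for large $n$, some gap meeting $|s-s_0|<\delta$ has length at least $2\pi/((\kappa(s_0)+\delta)\ell)$.

Let $f_0$ be the piecewise linear function with values $0$, $\pi s_0+\theta$, $\pi L/2-\theta^2$, $0$ at the points $0$, $s_0$, $L/2$, $L$. For small $\theta>0$ it is concave, and its slope drops in total by
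$$2\pi+\theta/s_0-2\theta^2/L>2\pi .$$
Extend $f_0$ linearly, add a very small positive constant, and convolve with a narrow Gaussian. The result $f$ is admissible in Proposition 11. It has $\int|f''|>2\pi$ over two small intervals around $s_0$ and $L/2$. On the first, $(3f/2)^{1/3}<\kappa(s_0)+\delta/2$. On the second, $(3f/2)^{1/3}\le\kappa-c$.

If the claim failed, all gaps meeting the first interval would belong to $S$, for $M=1$ and a small enough constant in the definition of $S$. By Proposition 10, the same holds for the second interval. This contradicts Proposition 11.

Now put $\Phi_j=-\log\max_{j\le i\le L\ell^2/2}W_i$, a nondecreasing sequence. The claim, Lemma 6 and Proposition 10 give
$$\Phi_j=\big(\kappa(j/\ell^2)^2+o(1)\big)\ell^2, \tag{13}$$
locally uniformly for $j/\ell^2\in(0,L/2)$.

### Step 2. It is attained within $O(\ell)$ of most windows

Fix $0<s_1<s_2<L/2$ and $P>0$. Call $j\in[s_1\ell^2,s_2\ell^2]$ *good* if $\Phi_j-\Phi_{j-r}\le Pr$ for all $0\le r\le j/2$.

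Cover the other indices by disjoint intervals $(j-r,j]$ that violate this inequality, chosen greedily from the right. Their total length is at most $C\ell^2/P$, by (13). So at most $C\ell^2/P$ indices are not good.

For good $j$, let $i\ge j$ attain the maximum defining $\Phi_j$. By (13) and Proposition 10, $i-j=o(\ell^2)$. If $R_n=i-j$ tended to infinity along a subsequence, we would have
$$W_{i+r}\le W_i\,e^{P(|r|-R_n)_+}\qquad(|r|\le c\ell^2).$$
This contradicts Lemma 9 with $\sigma=0$. So $i-j$ is bounded, uniformly over good $j$.

### Step 3. A good window contains $(\kappa/2\pi+o(1))\ell^2$ atoms

Take any sequence of good windows with $j/\ell^2\to s$, and put $k=\kappa(s)\ell$. By Step 2, (13) and Lemma 6(b), the hypothesis of Lemma 7 holds at a point $z_n$ within $O(\ell)$ of the window. Define
$$U_n(\xi+i\tau)=k^{-2}\log|V(z_n+k(\xi+i\tau))| .$$
Proposition 10 gives $\mathcal B|u|\le e^{-(1/2-o(1))k^2}$ within $O(\ell)$ of $z_n$. By Lemma 4(c), $U_n\le(\tau^2-1)/2+o(1)$ locally uniformly. By Lemma 7 and (SH), a subsequence converges to a subharmonic function $U\le(\tau^2-1)/2$. The zero-counting measures of $V$, rescaled and divided by $k^2$, converge to $\Delta U/2\pi$.

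By (K), each interior atom is a zero of $V$ of multiplicity at least two. The gap bound in Proposition 10 therefore shows that $\Delta U/2\pi$ dominates the measure $d\xi/\pi$ on the real axis. That measure equals $\Delta|\tau|/2\pi$. Hence
$$U^\circ=U-|\tau|+1$$
is subharmonic. It is bounded above on $|\tau|\le1$ and nonpositive on $|\tau|=1$. By the Phragmén–Lindelöf and maximum principles, either $U^\circ\equiv0$ or $U^\circ<0$ throughout $|\tau|<1$.

Suppose $U^\circ<0$. Then $U^\circ\le-c$ on $|\xi|\le2$, $|\tau|\le\frac12$. Consider
$$U-\frac{\xi^2}{2(D+1)}-\frac{D\tau^2}2 .$$
For $|\tau|\le\frac12$ this is at most $-1+U^\circ+\frac1{2D}-\frac{\xi^2}{2(D+1)}$. For $|\tau|\ge\frac12$ it is at most $-\frac12-\frac{D-1}8$. So for large $D$ its supremum is less than $-1$. This contradicts Lemma 7 and (SH).

Thus $U=|\tau|-1$ in the strip. The window has length $\ell/k$ in the variable $\xi$, so it contains $(1+o(1))k\ell/2\pi$ atoms. Since the sequence was arbitrary, this holds uniformly over good windows.

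### Step 4. The remaining windows contain few atoms

We show that, for fixed $\theta\in(0,1)$, any $\theta\ell^2$ windows contain at most $(C\sqrt\theta+o(1))\ell^4$ atoms.

Let $\ell\le k\le n^{7/30}$. Apply Proposition 11 with $f=1+s(L-s)$ and $M=(k/C_0\ell)^3$, where $C_0$ is a large constant. It gives
$$\text{total length of the gaps shorter than }1/k\ \le\ C\ell^6/k^3 . \tag{14}$$
For $k\le C_0\ell$ this bound is trivial.

Let $k$ range over the values $2^j\ell\le n^{7/30}$. Call an atom *$k$-sparse* if it lies within $k$ of an atom-free interval of length $1/k$. That interval may lie outside $[a,b]$. By Corollary 8, an interval of length $k$ contains at most $Ck^2$ such atoms.

If an atom is not $k$-sparse, its $k$-neighbourhood consists of gaps shorter than $1/k$ and their endpoints. By (14), these atoms can be covered by $C\ell^6/k^4$ intervals of length $k$. So at most $C\ell^6/k^2$ atoms are $2k$-sparse but not $k$-sparse.

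For the largest $k$, the atoms that are not $k$-sparse lie in maximal blocks of consecutive gaps shorter than $1/k$. These blocks have lengths $r_i\ge k$, and $\sum r_i\le Cn^{3/10}$ by (14). By Corollary 8 they contain at most $C\sum r_i^2\le Cn^{3/5}=o(\ell^4)$ atoms.

Hence, for any fixed power of two $B\ge1$, the given windows contain at most
$$C\theta B^2\ell^4+C\ell^4/B^2+o(\ell^4)$$
atoms. Take $B\asymp\theta^{-1/4}$.

### Proof of Theorem A

Sum Step 3 over the good windows. Treat $(L/2,L)$ in the same way, using the reflection $(t,y)\mapsto(-t,-y)$. Bound all other windows by Step 4. Let $n\to\infty$, and then let $P\to\infty$, $s_1\to0$ and $s_2\to L/2$. Since $\ell^4=n^{2/3}$,
$$\limsup n^{-2/3}K_n\le\int_0^L\frac{\kappa(s)}{2\pi}\,ds=c_*L^{4/3}.$$
Together with the lower bound (9) on every subinterval, this gives the weak convergence. ∎

## 8. Proof of Theorem B

For the binomial channel, $\psi(t)=\log(1+e^t)$. For the Poisson channel, take $\psi(t)=e^t$ and $n=A$. Let $\bar\mu$ be the optimal input of the full channel multiplied by $e^{C_n}$, where the capacity $C_n$ is $O(\log n)$. Fix $[a,b]$ with $\psi'([a,b])\subset(0,1)$, and let $\mu$ be the restriction of $\bar\mu$ to $[a,b]$.

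Every fixed subinterval of $[a,b]$ has $\mu$-mass at least $n^{-C}$. Indeed, let $t$ be its centre. The divergence from $P_t$ to the optimal output law is at most $C_n$. By data processing, that law gives probability at least $n^{-C}$ to a small fixed neighbourhood of $\psi'(t)$. Inputs outside the subinterval contribute only $e^{-cn}$ to this probability.

Hence $m_\mu\ge e^{n\psi^*-o(n)}$ on $\psi'([a,b])$. On compact subsets of the interior of that interval, $m_{\bar\mu}-m_\mu\le e^{n\psi^*-cn}$. For every possible output $y$,
$$0\le\log(m_{\bar\mu}/m_\mu)\le Cn(1+|y|).$$
So $V_\mu\le V_{\bar\mu}$, and the difference is $O(e^{-cn})$ on compact subsets of $(a,b)$. By the Kuhn–Tucker conditions for $\bar\mu$,
$$V_\mu\le0\ \text{ on }\operatorname{supp}\mu,\qquad V_\mu\ge-O(e^{-cn})\ \text{ on compact subsets of }(a,b).$$

These conditions suffice for the proof of (9), which uses (K) in only three places:

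* Lemma 4(a) needs only the first condition.
* Lemma 4(b) is needed only on compact subsets of $(a,b)$, where its proof is unchanged.
* Inequality (8) now holds up to a negligible error, which is $o(N^2)$.

Therefore $\liminf n^{-2/3}K_n\ge c_*L^{4/3}$, where $L$ is the single-sample Fisher length of $[a,b]$. As $\psi'([a,b])$ exhausts $(0,1)$, $L$ tends to $\int_0^1(\theta(1-\theta))^{-1/2}d\theta=\pi$ in the binomial case, and to $\int_0^1\theta^{-1/2}d\theta=2$ in the Poisson case. ∎
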